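\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\title{Global Existence of Bell's Jump Process\\ by Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\Hilbert}{\mathscr{H}}
\renewcommand{\sp}[2]{\langle #1 | #2 \rangle}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}

\newcommand{\Proof}[1][]{\noindent{\itshape Proof#1: }}
\newcommand{\EndProof}{~$\hfill\square$\bigskip}

\begin{document}\maketitle

\begin{abstract}
Georgii and Tumulka proved that Bell's jump process for lattice quantum
field theory exists for all times, has the quantum distribution at each
time, and is unique in law. We give a short proof of their theorem under
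the same hypotheses. The law of the process is written down as an explicit
measure on paths with finitely many jumps, in a form that is symmetric
under time reversal. A telescoping sum shows that this measure has the
correct initial distribution, which is non-explosion. The same statement
read backwards in time is equivariance. The singularities of the jump rates
require no case distinctions.

\medskip\noindent
Key words. Bell's process, Markov jump processes, non-explosion,
equivariance, time reversal.

\noindent
MSC (2020). 60J27, 60J76, 81T25.
\end{abstract}

\section{Introduction}

The subject of this note is the existence theorem of Georgii and Tumulka
\cite{GT} for the jump process that Bell \cite{Bell} associated with a
lattice quantum field theory. We first recall the model.

\bigskip\noindent\emph{Bell's model. }
A configuration records how many fermions occupy each lattice site, and
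the configurations form a countable set $E$. To each $x\in E$ belongs an
operator $P(x)$ on the Hilbert space of the theory. In units with
$\hbar=2$, the state vector and the quantum distribution at time $t$ are
\[
  \Psi_t=\E^{-\I Ht/2}\,\Psi_0\,,\qquad
  \pi_t(x)=\sp{\Psi_t}{P(x)\Psi_t}\,,
\]
where $H$ is the Hamiltonian. Bell lets the configuration jump from $x$ to
$y$ at the rate
\begin{equation}\label{rates}
  \sigma_t(y|x)=\frac{F_t(x,y)}{\pi_t(x)}\,,\qquad
  F_t(x,y):=\bigl[\Im\,\sp{\Psi_t}{P(y)HP(x)\Psi_t}\bigr]^+ .
\end{equation}
We call $F_t(x,y)$ the flux from $x$ to $y$. The intention is that the
configuration be $\pi_t$-distributed at every time $t$, a property known as
equivariance. For the physical background see \cite{DGTZ}.

\bigskip\noindent\emph{Probabilistic questions. }
The rates \eqref{rates} can blow up near a \emph{node}, that is, a pair
$(t,x)$ with $\pi_t(x)=0$, and the jumps might accumulate in finite time.
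The proof in \cite{GT} deals with this in eight lemmas. It constructs a
process with a cemetery state, shows that this process avoids the nodes,
and identifies its distribution as the minimal solution of an integral
equation. A case analysis of the nodes shows that $\pi_t$ is another
solution and hence an upper bound. That bound, inserted in a formula for
the mean number of jumps, excludes explosion, and equivariance follows.

The present argument never compares an unknown distribution with $\pi_t$.
It needs no cemetery, no minimal solution and no formula for the mean
number of jumps. Its basis is that the probability of resting at $x$
throughout a time interval can be computed from either end of the interval
(Lemma~\ref{hold}). Consequently the density of a path looks the same in
both directions of time. Adding one jump at the right end of a path, or one
at the left end, gives two recursions, and these telescope
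(Lemma~\ref{marg}).

\bigskip\noindent\emph{Earlier work. }
The proof in \cite{GT}, which is outlined again in \cite{TG}, is the only
complete one known to us; partial results by another method are in
\cite{BD}. The general theory of Kolmogorov's equations in \cite{FMS} asks
that the total rate at each state be locally integrable in time, and this
fails when a state becomes a node.

Several of our ingredients are known. Lemma~\ref{flux} is the computation
of \cite{GT,DGTZ}. Equation \eqref{back} is equivalent to Lemma~8 of
\cite{GT} and receives a shorter proof here. The expansion in the number of
jumps goes back to Feller \cite{Feller}. For time-independent rates, Kelly
\cite{Kelly} related the invariance of a measure to non-explosion of the
reversed chain, and a stationary solution with finite total flux is known
to exclude explosion \cite{ACKK}. The telescoping is of the kind used for
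Kac's recurrence formula \cite{Kac}. What we contribute is the symmetric
path density across nodes and the proof it leads to. No result from these
papers is used below.

\section{The Result}

As in \cite{GT}, we are given
\renewcommand{\labelitemi}{--}
\begin{itemize}
\item a self-adjoint operator $H$ and a unit vector $\Psi_0$ in a complex
  Hilbert space $\Hilbert$, whose inner product is linear in the second
  argument;
\item a countable set $E$ and bounded positive operators $P(x)$, $x\in E$,
  with $\sum_x P(x)=I$ in the weak operator topology.
\end{itemize}
In particular, each $\pi_t$ is a probability distribution on $E$.

\begin{ass}\label{ass}
These data have the following two properties.
\begin{enumerate}
\item[{\rm(A1)}] The domain of $H$ contains $\Psi_t$ and $P(x)\Psi_t$ for
  every $t\in\R$ and $x\in E$.
\item[{\rm(A2)}] The function
  $t\mapsto\sum_{x,y}\bigl|\sp{\Psi_t}{P(y)HP(x)\Psi_t}\bigr|$
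  is locally integrable on $\R$.
\end{enumerate}
\end{ass}

We use the conventions $0/0=0\cdot\infty=\E^{-\infty}=0$. The rates
\eqref{rates} then vanish at nodes. In \cite{GT} they are set equal to
$\infty$ there; we will see after \eqref{cancel} that this makes no
difference. The total rate of leaving $x$ is
$\g_t(x):=\sum_y\sigma_t(y|x)$.

For a right-continuous process $(X_t)_{t\in\R}$ in the discrete space $E$
and $s\in\R$, let $T_1,T_2,\dots$ be the successive jump times after
$T_0:=s$, equal to $\infty$ when there are no further jumps. Put
$Z_k:=X_{T_k}$. The process is a \emph{pure jump process} if it has only
finitely many jumps in every bounded interval. That it has the
\emph{transition rates} $\sigma$ means, as in \cite{GT}, that the holding
times have hazard rate $\g$ and the destinations are chosen in proportion
to $\sigma$. Explicitly, for every $s$ and $n\ge1$, the vector
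$(Z_0,T_1,Z_1,\dots,T_n,Z_n)$ has on $\{T_n<\infty\}$ the density
\begin{equation}\label{def}
  \PPP(X_s=x_0)\,\prod_{k=1}^n
  \exp\Bigl(-\int_{t_{k-1}}^{t_k}\g_u(x_{k-1})\,du\Bigr)\,
  \sigma_{t_k}(x_k|x_{k-1})\,,
\end{equation}
where $s=t_0<t_1<\dots<t_n$.

\begin{theorem}[Georgii and Tumulka]\label{thm}
Under Assumption~\ref{ass} there is a right-continuous Markovian pure jump
process $(X_t)_{t\in\R}$ in $E$ which has the transition rates
\eqref{rates} and satisfies $\PPP(X_t=x)=\pi_t(x)$ for all $t$ and $x$.
These properties determine its distribution.
\end{theorem}

\section{The construction}

We state two lemmas, define the measure on paths, and then prove the
lemmas. Denote the total flux into and out of $x$ by
\[
  a_t(x):=\sum_y F_t(y,x)\,,\qquad b_t(x):=\sum_y F_t(x,y)\,.
\]

\begin{lemma}\label{flux}
The flux $F_t(x,y)$ is measurable in $t$, and it vanishes if $x=y$ or
$\pi_t(x)\pi_t(y)=0$. For $s\le t$,
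\begin{equation}\label{cont}
  \int_s^t\sum_{x,y}F_u(x,y)\,du<\infty\,,\qquad
  \pi_t(x)-\pi_s(x)=\int_s^t\bigl(a_u(x)-b_u(x)\bigr)\,du\,.
\end{equation}
\end{lemma}

From here on we use nothing about $\pi$ and $F$ beyond this lemma. Its
assertions are preserved by the \emph{time reversal} that replaces
$\pi_t(x)$ by $\pi_{-t}(x)$ and $F_t(x,y)$ by $F_{-t}(y,x)$. So whatever we
deduce from them also holds for the reversed data. The reversal exchanges
$a$ with $b$, and thus $\g=b/\pi$ with $\g^*:=a/\pi$.

For $s\le t$ we give a stay at $x$ during $[s,t]$ the weight
\begin{equation}\label{W}
  W_x(s,t):=\pi_s(x)\exp\Bigl(-\int_s^t\g_u(x)\,du\Bigr).
\end{equation}

\begin{lemma}\label{hold}
For all $x\in E$ and $s\le t$,
\begin{align}
  W_x(s,t)&=\pi_t(x)\exp\Bigl(-\int_s^t\g^*_u(x)\,du\Bigr),\label{sym}\\
  \pi_s(x)&=W_x(s,t)+\int_s^t W_x(s,u)\,\g_u(x)\,du\,,\label{forw}\\
  \pi_t(x)&=W_x(s,t)+\int_s^t \g^*_u(x)\,W_x(u,t)\,du\,.\label{back}
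\end{align}
\end{lemma}

Equation \eqref{sym} says that time reversal turns $W_x(s,t)$ into
$W_x(-t,-s)$. Together with \eqref{W} it also gives, for $s\le r\le t$,
\begin{equation}\label{split}
  W_x(s,t)\le W_x(s,r)\le\pi_r(x)\,,\qquad
  \pi_r(x)\,W_x(s,t)=W_x(s,r)\,W_x(r,t)\,.
\end{equation}
A jump from $x$ to $y$ at time $t$ is given the weight
\[
  \kappa_t(x,y):=\frac{F_t(x,y)}{\pi_t(x)\,\pi_t(y)}\,.
\]
Since $F$ vanishes whenever the denominator does,
\begin{equation}\label{kappa}
  \g_t(x)=\sum_y\kappa_t(x,y)\,\pi_t(y)\,,\qquad
  \g^*_t(x)=\sum_y\pi_t(y)\,\kappa_t(y,x)\,.
\end{equation}

A \emph{path} on $[s,t]$ is a right-continuous step function $\omega$ that
starts at some $x_0$ and jumps to $x_1,\dots,x_n$ at times
$s<t_1<\dots<t_n<t$, where $n\ge0$. Let $d\omega$ stand for summation over
$n$ and $x_0,\dots,x_n$ and Lebesgue integration over $t_1,\dots,t_n$. We
define
\begin{equation}\label{w}
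  w(\omega):=W_{x_0}(s,t_1)\,\kappa_{t_1}(x_0,x_1)\,W_{x_1}(t_1,t_2)
  \cdots\kappa_{t_n}(x_{n-1},x_n)\,W_{x_n}(t_n,t)\,,
\end{equation}
read as $W_{x_0}(s,t)$ if $n=0$, and
\[
  Q_{s,t}(d\omega):=w(\omega)\,d\omega\,.
\]
This will be the law of the process on $[s,t]$. By \eqref{sym}, the measure
built from the reversed data on $[-t,-s]$ is the image of $Q_{s,t}$ under
running paths backwards.

The link with Bell's rates is the identity
$\kappa_u(x,y)\,\pi_u(y)=\sigma_u(y|x)$. By \eqref{W} it shows that, when
$X_s$ has distribution $\pi_s$, the product \eqref{def} equals
\begin{equation}\label{cancel}
  W_{x_0}(s,t_1)\,\kappa_{t_1}(x_0,x_1)\,W_{x_1}(t_1,t_2)\cdots
  \kappa_{t_n}(x_{n-1},x_n)\,\pi_{t_n}(x_n)\,.
\end{equation}
By \eqref{split}, a stay during which a node occurs has weight zero. Hence
$Q_{s,t}$ does not charge paths that meet a node. For the same reason, the
product of the factors in \eqref{def} up to the first such stay is already
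zero, so raising the rates at nodes to $\infty$ leaves \eqref{def}
unchanged.

\bigskip
\Proof[ of Lemma \ref{flux}]
Write $\Phi_t(x):=P(x)\Psi_t$ and
$J_t(x,y):=\Im\,\sp{\Phi_t(y)}{H\Phi_t(x)}$, so that $F=J^+$. By (A1) and
the symmetry of $H$, $J_t$ is antisymmetric. If
$\pi_t(x)=\|P(x)^{1/2}\Psi_t\|^2$ is zero, so is $\Phi_t(x)$. This gives
the claims about the vanishing of $F$. On its domain, $H$ is the strong
limit of the bounded operators $\I n(\E^{-\I H/n}-I)$. Thus $J_t(x,y)$ is a
pointwise limit of continuous functions of $t$, and hence measurable. The
first part of \eqref{cont} follows from (A2).

As $\Psi_0$ lies in the domain of $H$, the map $t\mapsto\Psi_t$ has the
continuous derivative $-\frac{\I}{2}\E^{-\I Ht/2}H\Psi_0
=-\frac{\I}{2}H\Psi_t$. Therefore $\pi_t(x)$ is continuously
differentiable, with
\[
  \dot\pi_t(x)=\Im\,\sp{H\Phi_t(x)}{\Psi_t}
  =\sum_y\Im\,\sp{H\Phi_t(x)}{\Phi_t(y)}=\sum_y J_t(y,x)\,.
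\]
Since $J_t(y,x)=F_t(y,x)-F_t(x,y)$, this equals $a_t(x)-b_t(x)$ for almost
every~$t$.\EndProof

\Proof[ of Lemma \ref{hold}]
We suppress $x$. For $\eps>0$ let $p:=\pi+\eps$. By \eqref{cont}, $\log p$
is locally absolutely continuous with derivative $a/p-b/p$, and both terms
are locally integrable. Hence
\[
  W^\eps(s,t):=p_s\exp\Bigl(-\int_s^t\frac bp\,\Bigr)
  =p_t\exp\Bigl(-\int_s^t\frac ap\,\Bigr).
\]
By the first expression, $u\mapsto W^\eps(s,u)$ is absolutely continuous
with derivative $-W^\eps(s,u)\,b_u/p_u$. Integrating, and inserting the
second expression, we get
\[
  p_s=W^\eps(s,t)+\int_s^t b_u\exp\Bigl(-\int_s^u\frac ap\,\Bigr)\,du\,.
\]
Now let $\eps\downarrow0$. Because $a$ and $b$ vanish wherever $\pi$ does,
$b/p\uparrow\g$ and $a/p\uparrow\g^*$ everywhere. Monotone convergence
turns the first display into \eqref{sym}. In the second display the
integrand is bounded by $b_u=\pi_u\g_u$ and, by \eqref{sym}, tends to
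$W(s,u)\,\g_u$. Dominated convergence gives \eqref{forw}. Finally,
\eqref{back} is \eqref{forw} for the reversed data.\EndProof

\section{Non-explosion}

The measure $Q_{s,t}$ lives on paths with finitely many jumps, so an
explosion would show up as missing mass. The next lemma rules this out and
gives equivariance as well.

\begin{lemma}\label{marg}
For $s\le t$ and $x\in E$,
\[
  Q_{s,t}(\omega_s=x)=\pi_s(x)\,,\qquad Q_{s,t}(\omega_t=x)=\pi_t(x)\,.
\]
In particular, $Q_{s,t}$ is a probability measure.
\end{lemma}

\Proof
By time reversal it suffices to prove the first equation. For $n\ge1$ let
\[
  K_n:=\kappa_{t_1}(x_0,x_1)\,W_{x_1}(t_1,t_2)\cdots
  \kappa_{t_n}(x_{n-1},x_n)
\]
be the product \eqref{w} without its two outer factors. Let $\int_{(n)}$
denote summation over $x_1,\dots,x_n$ and integration over
$s<t_1<\dots<t_n<t$. Define
\begin{align*}
  A_n(x_0)&:=\int_{(n)}W_{x_0}(s,t_1)\,K_n\,W_{x_n}(t_n,t)\,,
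     & A_0(x)&:=W_x(s,t)\,,\\
  B_n(x_0)&:=\int_{(n)}W_{x_0}(s,t_1)\,K_n\,\pi_{t_n}(x_n)\,,
     & B_0(x)&:=\pi_s(x)\,,\\
  C_n&:=\sum_{x_0}\int_{(n)}\pi_{t_1}(x_0)\,K_n\,\pi_{t_n}(x_n)\,.
\end{align*}
Then $Q_{s,t}(\omega_s=x)=\sum_{n\ge0}A_n(x)$. All terms are nonnegative,
so sums and integrals may be interchanged freely.

By \eqref{forw} and \eqref{kappa}, the last factor in $B_n$ is
\[
  \pi_{t_n}(x_n)=W_{x_n}(t_n,t)
  +\sum_y\int_{t_n}^t W_{x_n}(t_n,u)\,\kappa_u(x_n,y)\,\pi_u(y)\,du\,,
\]
with $t_0=s$ if $n=0$. The second term adds one jump at the right end.
Likewise, by \eqref{back} and \eqref{kappa}, the first factor in $C_n$ is
\[
  \pi_{t_1}(x_0)=W_{x_0}(s,t_1)
  +\sum_y\int_s^{t_1}\pi_u(y)\,\kappa_u(y,x_0)\,W_{x_0}(u,t_1)\,du\,,
\]
and here the second term adds one jump at the left end. Substituting, we
find
\begin{align*}
  B_n(x)&=A_n(x)+B_{n+1}(x) &&(n\ge0),\\
  C_n&=\textstyle\sum_x B_n(x)+C_{n+1} &&(n\ge1).
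\end{align*}
The second recursion and \eqref{cont} give
\[
  \sum_{n\ge1}\sum_x B_n(x)\le C_1=\int_s^t\sum_{x,y}F_u(x,y)\,du<\infty\,.
\]
Hence $B_n(x)\to0$, and the first recursion telescopes to
$\sum_{n\ge0}A_n(x)=B_0(x)=\pi_s(x)$.\EndProof

It remains to put the measures $Q_{s,t}$ together.

\medskip
\Proof[ of Theorem \ref{thm}]
Let $s\le r\le t$. Apart from the null set of paths that jump at time $r$,
a path $\omega$ on $[s,t]$ is the same thing as a pair of paths $\omega'$
on $[s,r]$ and $\omega''$ on $[r,t]$ that agree at $r$. Under this
identification $d\omega=d\omega'\,d\omega''$, and by \eqref{split}
\[
  w(\omega)=w(\omega')\,w(\omega'')/\pi_r(\omega_r)\,.
\]
By Lemma~\ref{marg}, both $Q_{s,r}$ and $Q_{r,t}$ give $\omega_r$ the
distribution $\pi_r$. We conclude:
\begin{itemize}
\item[($*$)] Under $Q_{s,t}$, the pieces $\omega'$ and $\omega''$ have the
  laws $Q_{s,r}$ and $Q_{r,t}$, and they are conditionally independent
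  given $\omega_r$.
\end{itemize}

\emph{Existence.} Choose $X_0$ with distribution $\pi_0$. For
$m=0,1,2,\dots$ extend the path to $[m,m+1]$ by a sample from
$Q_{m,m+1}(\,\cdot\,|\,\omega_m=X_m)$, and to $[-m-1,-m]$ by a sample from
$Q_{-m-1,-m}(\,\cdot\,|\,\omega_{-m}=X_{-m})$. This requires only countably
many independent random paths, one for each unit interval and each
endpoint of positive probability. By ($*$) and induction, $X$ has law
$Q_{-m,m}$ on $[-m,m]$, and therefore law $Q_{s,t}$ on every interval
$[s,t]$. So $X$ is a right-continuous pure jump process. It is Markovian by
($*$), and $X_t$ has distribution $\pi_t$ by Lemma~\ref{marg}.

\emph{Rates.} Fix $s<t$ and $n\ge1$. The density of
$(Z_0,T_1,Z_1,\dots,T_n,Z_n)$ on $\{T_n<t\}$ is obtained from $w$ by
integrating out the part of the path after its $n$-th jump. The factors of
$w$ that follow $\kappa_{t_n}(x_{n-1},x_n)$ are exactly the weight of that
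part, as a path on $[t_n,t]$ starting at $x_n$. By Lemma~\ref{marg} they
integrate to $\pi_{t_n}(x_n)$. The result is \eqref{cancel}, which equals
\eqref{def}. As $t$ is arbitrary, $X$ has the transition rates
\eqref{rates}.

\emph{Uniqueness.} For any process with these rates and with distribution
$\pi_s$ at time $s$, formula \eqref{def} fixes the joint law of the jump
times and positions from $s$ on. This law is thus the same as for $X$. In
particular the jump times tend to infinity almost surely, so together with
the positions they determine the path on $[s,\infty[$. Hence the process
has the same distribution as $X$ on $[s,\infty[$ for every $s$, and
therefore on~$\R$.\EndProof

\end{document}
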